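\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\def\R{\mathbb R}
\def\Cal{\mathcal}
\def\Nx{\nabla}
\def\eb{\varepsilon}
\def\divv{\operatorname{div}}
\def\curl{\operatorname{curl}}
\def\supp{\operatorname{supp}}
\def\Tr{\operatorname{Tr}}
\def\Op{\operatorname{Op}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title[3D Navier--Stokes--Voigt equations]{Sharp dimension estimates for the attractors of the 3D fractional Navier--Stokes--Voigt equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate the fractal dimension of the attractor of the 3D fractional Navier--Stokes--Voigt equations in terms of the Grashof number $G$ and the dimensionless regularization parameter $G_1$. For every order $s\in[\frac12,1]$ the dimension is at most $\max\{G^{3/2},G_1^{-3/10}G^{6/5}\}$. For $s>\frac12$ and axisymmetric domains, we show that the order $G^{3/2}$ is attained by smooth forces whenever $G$ and $G_1G$ are large. The lower bound is obtained by a semiclassical count of the unstable eigenvalues of Gavrilov's compactly supported Euler flow.
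\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^3$ be a smooth bounded domain. This paper deals with the fractional Navier--Stokes--Voigt system
\begin{equation}\label{0.eq}
\begin{cases}
(1+\alpha^sA^s)\partial_tu+(u,\Nx)u-\nu\Delta u+\Nx p=h,\\
\divv u=0,\quad u|_{\partial\Omega}=0,\quad u|_{t=0}=u_0,
\end{cases}
\end{equation}
where $A$ is the Stokes operator, $\alpha,\nu>0$, $s\in[\frac12,1]$, and the force $h$ does not depend on time. The system has a global attractor $\Cal A$. We estimate its fractal dimension through the dimensionless numbers
$$
G=\frac{|\Omega|^{1/2}\|h\|_{L^2}}{\nu^2},\qquad
G_*=\frac{|\Omega|^{1/6}\|h\|_{V^{-1}}}{\nu^2},\qquad
G_1=\alpha|\Omega|^{-2/3}.
$$
Here $G$ is the usual Grashof number and $G_*$ is its analogue for the dual energy norm.

Global well-posedness goes back to Oskolkov \cite{Osk} for $s=1$; for fractional $s$ see \cite{BLS,IKZ}. The dimension for $s=1$ was estimated by Kalantarov and Titi \cite{KT}, and their bound was improved in \cite{CG,IZ}. The best estimates known to us are those of Ilyin, Kalantarov and Zelik \cite{IKZ}:
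\begin{equation}\label{0.old}
\dim_f\Cal A\le C\begin{cases}
(1+G_1^{-s})^{3/2}G^{3/2},& s\in[\frac34,1],\\
(1+G_1^{-s})^{3/2}G^{6(1-s)},& s\in[\frac12,\frac34],\\
G_1^{-6/13}G^{18/13},& s=1,\ G_1^3G^4\ll1.
\end{cases}
\end{equation}
(The last line is the estimate proved in Section 4 of \cite{IKZ}; in the introduction there the exponent of $G_1$ appears with the opposite sign.) No lower bounds were available. It is suggested in \cite{IKZ} that the multi-vortex method of \cite{KISZ} should give a lower bound of order $G$, leaving a gap even for $s=1$ and $G_1\to\infty$.

Our first result replaces \eqref{0.old} by a single estimate which does not depend on $s$.

\begin{theorem}\label{Th.up}
For all $s\in[\frac12,1]$, $\alpha,\nu>0$ and $h\in V^{-1}$,
\begin{equation}\label{0.up*}
\dim_f\Cal A\le\max\big\{3G_*^{3/2},\ G_1^{-3/10}G_*^{6/5}\big\}.
\end{equation}
In particular, if $h\in L^2(\Omega)$, then
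\begin{equation}\label{0.up}
\dim_f\Cal A\le\max\big\{G^{3/2},\ G_1^{-3/10}G^{6/5}\big\}.
\end{equation}
\end{theorem}

Thus $\dim_f\Cal A\le G^{3/2}$ as soon as $G_1G\ge1$. The factor $(1+G_1^{-s})^{3/2}$ disappears in this range, and the exponent $6(1-s)$ drops to $\frac32$. In the last line of \eqref{0.old} both exponents are reduced. Note that $G^{3/2}$ is the Landau--Kolmogorov number of degrees of freedom (cf.\ \cite{CFMT}) for the dissipation length $|\Omega|^{1/3}G^{-1/2}$. The condition $G_1G\ge1$ says that $\sqrt\alpha$ is not smaller than this length.

The second result shows that the exponent $\frac32$ is optimal, so the expected gap does not occur.

\begin{theorem}\label{Th.low}
Let $s\in(\frac12,1]$ and let $\Omega$ be invariant under rotations about an axis. There are $c,C>0$, depending only on $s$ and the shape of $\Omega$, with the following property. If $G\ge C$ and $G_1G\ge C$, then there is a divergence free force $h\in C_0^\infty(\Omega)$ with Grashof number $G$ for which
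$$
cG^{3/2}\le\dim_f\Cal A\le G^{3/2}.
$$
\end{theorem}

The third result concerns the second term in \eqref{0.up*}.

\begin{theorem}\label{Th.lyap}
Let $s\in(\frac12,1]$ and let $\Omega$ be a ball. There are $c,C>0$, depending only on $s$, with the following property. If $CG_*^{-4}\le G_1\le(CG_*)^{-1}$, then there are a smooth force with this value of $G_*$ and an equilibrium at which the linearized problem has $N\ge cG_1^{-3/10}G_*^{6/5}$ eigenvalues whose real parts have a nonnegative sum.
\end{theorem}

In this range, therefore, no choice of metric in the volume contraction method can improve the order of \eqref{0.up*}. Theorem \ref{Th.lyap} is not a lower bound for $\dim_f\Cal A$, and we do not determine the true order of the dimension for $G_1G\ll1$. We also leave open whether Theorem \ref{Th.low} holds for $s=\frac12$ or without the symmetry of $\Omega$.

The upper bound rests on a Lieb--Thirring inequality adapted to the Voigt metric, which we prove by Rumin's method \cite{Rum}; see also \cite{Fr}. For the lower bound we take a large multiple of Gavrilov's steady Euler flow \cite{Gav}. Its inertial term is a gradient, so the force needed to sustain it is linear in the amplitude. Its instability is of the short-wave type introduced in \cite{FV,LH}; for the Euler equations, such instabilities of Gavrilov's flows are studied in \cite{Dai}. Here the rays are those of the Voigt system, and we need a count of true eigenvalues. The count follows the ideas of Markus and Matsaev \cite{MM} and of Sj\"ostrand \cite{Sj}.

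Section \ref{s1} collects known facts. Theorems \ref{Th.up}, \ref{Th.low} and \ref{Th.lyap} are proved in Sections \ref{s2}, \ref{s3} and \ref{s4}, respectively. The Lieb--Thirring inequality and the counting lemma are given in the appendix.

\section{Preliminaries: function spaces and attractors}\label{s1}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product in $L^2$. Let $\Cal H$ be the $L^2$-closure of the smooth divergence free fields with compact support in $\Omega$. Extension by zero makes $\Cal H$ a subspace of the divergence free fields in $L^2(\R^3)$. Let $\Pi$ be the orthoprojector of $L^2(\R^3)$ onto $\Cal H$. The Leray projector in $\R^3$ is denoted by $\Pi_0$; its symbol $\Pi_\xi$ is the projector onto $\xi^\perp$. We set $V^\sigma=D(A^{\sigma/2})$ and $M=1+\alpha^sA^s$.

We use three properties of $A$. First,
\begin{equation}\label{1.ext}
\|v\|_{\dot H^\sigma(\R^3)}\le\|A^{\sigma/2}v\|,\qquad 0\le\sigma\le1,
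\end{equation}
by interpolation between the equalities at $\sigma=0$ and $\sigma=1$, see \cite[Appendix A]{IKZ}. Second, $V^\sigma=H^\sigma(\Omega)\cap\Cal H$ for $0\le\sigma<\frac12$, see \cite{FM}, and $\Pi$ is bounded in $H^\sigma(\Omega)$. Hence
\begin{equation}\label{1.res}
\|A^{\sigma/2}\Pi v\|\le C\|v\|_{H^\sigma(\R^3)},\qquad0\le\sigma<\tfrac12 .
\end{equation}
By scaling, one constant serves for all dilates $\ell^{-1}\Omega$ with $\ell\le1$. Third, the eigenvalues of $A$ satisfy \cite[Corollary 2.2]{Il}
\begin{equation}\label{1.LY}
\lambda_k\ge c_0|\Omega|^{-2/3}k^{2/3},\qquad c_0=\tfrac35(3\pi^2)^{2/3}=5.74\dots
\end{equation}
In particular, $G_*\le c_0^{-1/2}G$.

The numbers $G$, $G_*$, $G_1$ are invariant under changes of the units of length and time, so we put $\nu=1$ from now on. By \cite[Sections 3 and 4]{IKZ}, problem \eqref{0.eq} generates a semigroup $S(t)$ in $V^s$ which is smooth with respect to the initial data and has a compact global attractor $\Cal A$. The attractor consists of all complete bounded trajectories, and
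\begin{equation}\label{1.mean}
\lim_{T\to\infty}\sup_{u_0\in\Cal A}\frac1T\int_0^T\|\Nx u(t)\|^2dt\le\|h\|^2_{V^{-1}}.
\end{equation}
The linearization along a solution $u$ is $\partial_tv=L_uv$, where
$$
L_uv=-M^{-1}\big(Av+\Pi((u,\Nx)v+(v,\Nx)u)\big).
$$
Define
$$
\Tr_NL_u=\sup\sum_{k=1}^N\big(-\|\Nx\theta_k\|^2-((\theta_k,\Nx)u,\theta_k)\big),
$$
where the supremum is over the systems $\{\theta_k\}\subset V^1$ with $(M\theta_i,\theta_k)=\delta_{ik}$. The volume contraction theorem (see \cite{CI,Tem} and \cite[Section 4]{IKZ}) states that $\dim_f\Cal A\le N$ if
$$
q(N):=\limsup_{T\to\infty}\sup_{u_0\in\Cal A}\frac1T\int_0^T\Tr_NL_{u(t)}\,dt<0.
$$
If $q(1)<0$, then $\Cal A$ is a point. Indeed, the difference $v$ of two solutions, one of which is $u$, satisfies $\frac12\frac d{dt}(Mv,v)\le\Tr_1L_u\cdot(Mv,v)$.

\section{Upper bounds for the dimension of the attractor}\label{s2}

\begin{proof}[Proof of Theorem \ref{Th.up}]
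We may assume that $|\Omega|=1$, so that $G_1=\alpha$ and $G_*=\|h\|_{V^{-1}}$. For a system $\{\theta_k\}_{k=1}^N$ as above, put
$$
\rho=\sum_k|\theta_k|^2,\qquad R=\sum_k\|\Nx\theta_k\|^2,\qquad\Lambda=c_0N^{2/3}.
$$
The vectors $M^{1/2}\theta_k$ are orthonormal in $\Cal H$, and $\lambda/(1+(\alpha\lambda)^s)$ increases with $\lambda$. Hence the min-max principle and \eqref{1.LY} give
$$
R\ge\sum_{k=1}^N\frac{c_0k^{2/3}}{1+(\alpha\Lambda)^s}\ge R_0:=\frac3{10}N\Lambda\min\{1,(\alpha\Lambda)^{-s}\}.
$$
Let $\sigma\in[\frac12,s]$ and $a=\frac32-\sigma\in[\frac12,1]$. Since $1+\frac1a\ge2$ and $\frac a{1+a}\le\frac12$, Lemma \ref{L.LT} and H\"older's inequality yield
$$
\|\rho\|\le\Big(\frac{3R^a}{\pi^2a\alpha^\sigma}\Big)^{\frac1{1+a}}\le\varkappa\sqrt{R_0R},
\qquad\varkappa^{1+a}:=\frac3{\pi^2a\alpha^\sigma R_0}.
$$
The matrix $\Nx u$ is traceless, so $|((\theta,\Nx)u)\cdot\theta|\le\sqrt{2/3}\,|\Nx u||\theta|^2$ pointwise \cite{Lieb}. The sum defining $\Tr_NL_u$ is therefore at most
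$$
-R+\sqrt{2/3}\,\|\Nx u\|\,\varkappa\sqrt{R_0R}\le-\frac{R_0}2+\frac{R_0}3\varkappa^2\|\Nx u\|^2.
$$
By \eqref{1.mean}, $q(N)<0$ provided that
\begin{equation}\label{2.crit}
\alpha^\sigma R_0>\frac3{\pi^2a}\big(\sqrt{2/3}\,G_*\big)^{1+a}.
\end{equation}

If $\alpha\Lambda\ge1$, take $\sigma=s$. Then $\alpha^\sigma R_0=\frac3{10}c_0^{-3/2}\Lambda^{1+a}$. Since $a\ge\frac12$,
$$
\Big(\frac{10c_0^{3/2}}{\pi^2a}\Big)^{\frac1{1+a}}\le\Big(\frac{20}{\pi^2}\Big)^{2/3}c_0 .
$$
So \eqref{2.crit} holds for $N>(\frac23)^{3/4}\frac{20}{\pi^2}G_*^{3/2}$, and the coefficient here is less than $\frac32$.

If $\alpha\Lambda<1$, take $\sigma=\frac12$. Then \eqref{2.crit} reads
$$
N^{5/3}>\frac{20}{3\pi^2c_0}\alpha^{-1/2}G_*^2,
$$
and the coefficient is less than $2^{-5/3}$.

In either case, $q(N)<0$ for every integer
$$
N>N_*:=\max\big\{\tfrac32G_*^{3/2},\ \tfrac12G_1^{-3/10}G_*^{6/5}\big\}.
$$
If $N_*<1$, the attractor is a point. Otherwise $\dim_f\Cal A\le N_*+1\le2N_*$. This proves \eqref{0.up*}, and \eqref{0.up} follows because $3c_0^{-3/4}<1$.
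\end{proof}

\section{Lower bounds for the dimension of the attractor}\label{s3}

In this section $s>\frac12$, and $\Omega$ is invariant under rotations about the $z$-axis. We use cylindrical coordinates $(r,\varphi,z)$. After a shift and a dilation, $\Omega$ contains the circle $\{r=1,\ z=0\}$.

We start with the result of Gavrilov \cite[Sections 2 and 3]{Gav}, reflected in the plane $z=0$. There are a function $p(r,z)$, analytic near $(1,0)$ and even in $z$, and a function $g(p)\ge0$ with $g^2$ analytic, such that
\begin{gather*}
p=\tfrac12\big((r-1)^2+z^2\big)+O\big(|r-1|^3+|z|^3\big),\\
g^2=p+O(p^2),\qquad|\Nx p|^2+g^2=3pr^2 .
\end{gather*}
Moreover, for small $p_0>0$ and every $\chi_0\in C_0^\infty(p_0,2p_0)$, the field
$$
U=\frac{\chi_0(p)}r\big(-p_ze_r+g(p)e_\varphi+p_re_z\big),
$$
extended by zero, is smooth and divergence free, and $(U,\Nx)U$ is a gradient.

We take $\chi_0\ge0$, $\chi_0\not\equiv0$. Then $|U|$ depends only on $p$, and $U_\varphi=|U|\sin\beta$, where $\beta\in(0,\frac\pi2)$ and
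$$
\sin\beta=f(p)/r,\qquad f=g/\sqrt{3p},\qquad f(0)=1/\sqrt3.
$$
The function $f$ is analytic, so
$$
r\partial_r\beta=\frac{f'(p)p_r-\sin\beta}{\cos\beta}\to-\frac1{\sqrt2}\quad\text{as }p\to0.
$$
We fix $p_0$ so small that $\supp U\subset\Omega\cap\{|x|<2\}$ and that, for $p\le2p_0$, the Hessian of $p$ is positive definite and
\begin{equation}\label{3.beta}
r\partial_r\beta<-\tfrac12 .
\end{equation}

For $\Gamma>0$, the field $u_*=\Gamma U$ is an equilibrium of \eqref{0.eq} with $h=-\Gamma\Delta U$. Let $\kappa>0$ be a small constant, to be chosen later, and put
\begin{equation}\label{3.par}
\hbar=(\kappa\Gamma)^{-1/2},\qquad\eb=(\hbar^2/\alpha)^s,\qquad M_\hbar=\eb+(\hbar^2A)^s=\eb M.
\end{equation}
Then $M_\hbar^{1/2}L_{u_*}M_\hbar^{-1/2}=\eb\Gamma\Cal L$, where the operator $\Cal L$ in $\Cal H$ is given by
\begin{gather*}
\Cal L=-\Cal D-XBX,\qquad\Cal D=\kappa\hbar^2AM_\hbar^{-1},\qquad X=M_\hbar^{-1/2}\Pi,\\
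Bv=(U,\Nx)v+U'v,\qquad U'v=(v,\Nx)U.
\end{gather*}
By interpolation $\Pi B:V^s\to V^{s-1}$ is bounded. Since $s>\frac12$, the operator $XBX$ is compact.

From now on all spaces are complexified. Let $J$ be the angular momentum, which acts as $-i\partial_\varphi$ on the cylindrical components of a field. It commutes with all the operators above, and we call its eigenspaces \emph{sectors}. The Cartesian components of a field in the sector $J=k$ have angular frequencies $k$ and $k\pm1$. Hence
\begin{equation}\label{3.Hardy}
\|\Nx v\|\ge(n-1)\|v/r\|\quad\text{in the sectors }|J|\ge n.
\end{equation}
Also, vector polynomials of degree less than $n$ lie in the sectors $|J|\le n$.

\begin{proposition}\label{P.main}
There are $\kappa,\hbar_0,c>0$ such that, for $0<\hbar\le\hbar_0$ and $0<\eb\le1$, the operator $\Cal L$ has at least $c\hbar^{-3}$ eigenvalues with real part at least $c$ in the sectors $J<0$, counted with algebraic multiplicity. For $\eb=1$, the same constants serve for all balls $\Omega$ of radius at least $3$ centred at the origin.
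\end{proposition}

\begin{proof}[Proof of Theorem \ref{Th.low}]
Choose $\Gamma$ so that $G=|\Omega|^{1/2}\Gamma\|\Delta U\|$. If $G$ and $G_1G$ are large, then $\hbar\le\hbar_0$ and $\eb\le1$. By Proposition \ref{P.main}, $L_{u_*}$ has at least $c(\kappa\Gamma)^{3/2}$ unstable eigenvalues.

The operator $e^{t\Cal L}$ is a compact perturbation of the strict contraction $e^{-t\Cal D}$. So the unstable manifold theorem \cite{BV} applies to $S(1)$ at $u_*$. It gives a $C^1$ manifold, of dimension at least $c(\kappa\Gamma)^{3/2}$, whose points have backward trajectories converging to $u_*$. This manifold lies in $\Cal A$. The upper bound is contained in Theorem \ref{Th.up}.
\end{proof}

To prove Proposition \ref{P.main}, we first compare $XBX$ with an operator in the whole space. Let $\vartheta(\xi)$ be a smooth radial function which vanishes near $0$ and equals $1$ for $|\xi|\ge\frac1{20}$. With $D=-i\Nx$, set
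$$
m(\xi)=\eb+|\xi|^{2s},\qquad X_0=(\vartheta m^{-1/2})(\hbar D)\Pi_0 .
$$
Let $\Cal K_\delta$ be the space of divergence free fields in $L^2(\R^3)$ which belong to the sectors $|\hbar J+1|\le\delta$.

\begin{lemma}\label{L.comp}
For small $\hbar$, we have $\|XBX-X_0BX_0\|\le C\hbar$ on $\Cal K_{1/4}$. The constant does not depend on $\eb\in(0,1]$. For $\eb=1$, it is the same for all the balls in Proposition \ref{P.main}.
\end{lemma}

\begin{proof}
We work in the sectors $|\hbar J+1|\le\frac14$. Let $\lambda_*$ be the bottom of the spectrum of $\hbar^2A$ there. By \eqref{3.Hardy}, $\lambda_*\ge c(\Omega)>0$. In both cases of the lemma, therefore,
$$
\|X\|=(\eb+\lambda_*^s)^{-1/2}\le C.
$$
We have
$$
XBX-X_0BX_0=(X-X_0)BX+X_0\big((X-X_0)B^*\big)^*,
$$
and $B,B^*$ are bounded from $L^2$ to $H^{-1}$. So it suffices to prove that $\|(X-X_0)F\|\le C\hbar$ for every smooth field $F$ in our sectors with $\supp F\subset\supp U$ and $\|F\|_{H^{-1}}=1$.

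Such an $F$ annihilates the polynomials of degree less than $k=\lceil1/(2\hbar)\rceil$. Taylor's formula for $e^{-ix\cdot\xi}$ on $\{|x|<2\}$ gives $|\hat F(\xi)|\le Ck(e/5)^k$ for $|\xi|\le1/(20\hbar)$. Thus $(1-\vartheta(\hbar D))F=O(\hbar^\infty)$ in $L^2$.

For $t\ge0$ put
$$
w_t=\vartheta(\hbar D)(t-\hbar^2\Delta)^{-1}\Pi_0F,\qquad\psi_t=\curl(-\Delta)^{-1}w_t,
$$
so that $w_t=\curl\psi_t$. The multiplier taking $F$ to $\psi_t$ is $\hbar(1+t)^{-1}b_t(\hbar D)$, where $|\partial^\gamma b_t(\xi)|\le C_\gamma\langle\xi\rangle^{-1-|\gamma|}$ uniformly in $t$. Let $\chi\in C_0^\infty(\Omega\cap\{|x|<3\})$ be axisymmetric and equal to $1$ near $\supp U$. Integration by parts in the kernel of the multiplier shows that $(1-\chi)\psi_t=(1+t)^{-1}O(\hbar^\infty)$ in $H^3(\R^3)$.

The field $w_t'=\curl(\chi\psi_t)$ belongs to $D(A)$, and $\Pi\Pi_0=\Pi$. Consequently,
$$
(t+\hbar^2A)w_t'=\Pi F+O(\hbar^\infty),
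$$
and hence
\begin{equation}\label{3.res}
\|(t+\hbar^2A)^{-1}\Pi F-w_t\|\le C\hbar\Big(\frac1{t+\lambda_*}+\frac1{t+1}\Big).
\end{equation}

The function $(\eb+\lambda^s)^{-1/2}$ is positive for $\lambda>0$, vanishes at infinity, and maps the upper half-plane into the lower one. It is therefore a Stieltjes function \cite[Chapter 7]{SSV}, that is, it equals $\int_{[0,\infty)}(t+\lambda)^{-1}d\mu(t)$ with $\mu\ge0$. Integrating \eqref{3.res} against $\mu$, we get
$$
\|(X-X_0)F\|\le C\hbar\big((\eb+\lambda_*^s)^{-1/2}+1\big),
$$
as required.
\end{proof}

We now turn to the whole space operator
\begin{gather*}
\Cal T=-iX_0BX_0=\hbar^{-1}P+iQ,\\
P=X_0(U\cdot\hbar D)X_0=P^*,\qquad Q=-X_0U'X_0.
\end{gather*}
We use the standard semiclassical calculus and semiclassical measures \cite[Chapters 4 and 5]{Zw}; $\Op$ denotes the Weyl quantization. The symbols of $P$ and $Q$ decay rapidly in $x$, and their orders in $\xi$ are $1-2s<0$ and $-2s$, uniformly in $\eb\in[0,1]$. The principal symbols are $H\Pi_\xi$ and $Q_0$, where
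$$
H=\frac{\vartheta^2}m\,U\cdot\xi,\qquad Q_0=-\frac{\vartheta^2}m\,\Pi_\xi U'\Pi_\xi .
$$
The principal symbol of $\hbar J$ is $j=r\xi_\varphi$. Put
$$
E=E(\eb)=\max_{\{j=-1\}}H,\qquad Z=\{j=-1,\ H=E\}.
$$
If $j=-1$ and $x\in\supp U$, then $|\xi|\ge\frac12$, so $\vartheta=1$ there. Also, $H\to0$ as $|\xi|\to\infty$. It follows that $E$ is attained, positive and continuous in $\eb\in[0,1]$, and that the sets $Z$ lie in a fixed compact set.

The next lemma is the source of the instability. We write $\hat\xi=\xi/|\xi|$, $\tau=\hat\xi\times e_r$ and $\mathsf Rv=e_z\times v$.

\begin{lemma}\label{L.geom}
At every point of $Z$ we have $\xi\perp e_r$ and $dH=m^{-1}\omega\,dj$ for some $\omega>0$. Moreover, there are $a_1,a_2>0$ such that
$$
\Pi_\xi(U'+\omega\mathsf R)e_r=-a_1\tau,\qquad(U'+\omega\mathsf R)\tau=-a_2e_r .
$$
\end{lemma}

\begin{proof}
At a maximum, the meridional part of $\xi$ has the direction of the meridional part of $U$. If $k$ is its length, then
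$$
H=|U|\,\frac{k\sqrt{1-f^2/r^2}-f/r^2}{\eb+(k^2+r^{-2})^s}>0 .
$$
In particular, $k>0$. For fixed $p$ and $k$, this expression is strictly increasing in $r$ wherever it is positive. So $r$ is maximal on the level curve of $p$. This curve is strictly convex and symmetric in $z$, whence $z=0$ and $p_r>0$. Therefore
\begin{gather*}
U=|U|(\sin\beta\,e_\varphi+\cos\beta\,e_z),\\
\hat\xi=-\sin\gamma\,e_\varphi+\cos\gamma\,e_z,\qquad\tau=\cos\gamma\,e_\varphi+\sin\gamma\,e_z
\end{gather*}
with $\gamma\in(0,\frac\pi2)$. Since $H>0$, the angle $\phi=\beta+\gamma$ also lies in $(0,\frac\pi2)$.

Lagrange's rule gives $dH=m^{-1}\omega\,dj$ with a real $\omega$. Evaluating this identity on the direction $\tau$ in $\xi$ and on the direction $e_r$ in $x$, we find
\begin{equation}\label{3.Lag}
|U|\sin\phi=\omega r\cos\gamma,\qquad\hat\xi\cdot\partial_rU=-\omega\sin\gamma .
\end{equation}
Thus $\omega>0$.

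On the plane $z=0$ we have $U_r=0$, so $\partial_rU\perp e_r$. The component of $\partial_rU$ along the unit vector
$$
\cos\beta\,e_\varphi-\sin\beta\,e_z=\cos\phi\,\tau-\sin\phi\,\hat\xi
$$
is $|U|\partial_r\beta$. By \eqref{3.Lag}, this means that
$$
\cos\phi\,(\tau\cdot\partial_rU)=|U|\partial_r\beta-\omega\sin\phi\sin\gamma.
$$
Now $(U'+\omega\mathsf R)e_r=\partial_rU+\omega e_\varphi$. Its $\tau$-component $-a_1$ satisfies
\begin{align*}
-a_1\cos\phi&=|U|\partial_r\beta-\omega\sin\phi\sin\gamma+\omega\cos\phi\cos\gamma\\
&\le\frac{|U|}r\big(r\partial_r\beta+\sin\phi\cos\phi\big)<0,
\end{align*}
where we used \eqref{3.Lag} and \eqref{3.beta}.

Finally, axial symmetry gives $U'e_\varphi=-r^{-1}U_\varphi e_r$ at $z=0$, and the parity of $p$ gives $U'e_z=-r^{-1}\chi_0p_{zz}e_r$. Hence the second identity of the lemma holds with
$$
a_2=(r^{-1}U_\varphi+\omega)\cos\gamma+r^{-1}\chi_0p_{zz}\sin\gamma>0. \qedhere
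$$
\end{proof}

This hyperbolicity keeps the spectrum of $\Cal T$ away from the real axis near $E/\hbar$.

\begin{lemma}\label{L.gap}
There are $K_0$ and $\delta\in(0,\frac14)$, with $8\delta<\min_\eb E(\eb)$, such that for small $\hbar$ and all $\eb\in[0,1]$,
$$
\|v\|\le K_0\|(\zeta-\Cal T)v\|\qquad\text{for }v\in\Cal K_\delta\text{ and real }\zeta\ge(E-2\delta)/\hbar .
$$
\end{lemma}

\begin{proof}
Suppose not. Then there are sequences $\delta\to0$, $\hbar\to0$, $\eb\to\eb_0$, and $v\in\Cal K_\delta$ with $\|v\|=1$, such that $(\zeta-\Cal T)v\to0$. Since $P$ and $Q$ are uniformly bounded, we may assume that $\hbar\zeta\to E_0\ge E(\eb_0)$. Then
$$
(P-E_0)v\to0,\qquad(\hbar J+1)v\to0.
$$

Let $\mu$ be a matrix-valued semiclassical measure of this sequence. We have $v=E_0^{-1}Pv+o(1)$, and the symbol of $P$ tends to zero at infinity in phase space. So no mass is lost, and $\int\operatorname{tr}d\mu=1$. The two relations above show that $\mu$ is supported in $\{H=E_0,\ j=-1\}$ and that $\mu=\Pi_\xi\mu\Pi_\xi$. Here and below the symbols are taken at $\eb=\eb_0$. Consequently $E_0=E$ and $\supp\mu\subset Z$.

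Let $\chi_1$ be a rotation invariant cut-off in phase space which equals $1$ near $Z$ and is supported in $\{r>0,\ |\xi|>\frac14\}$. Put
$$
S=\chi_1\Pi_\xi(e_r\otimes\tau+\tau\otimes e_r)\Pi_\xi,\qquad
\Cal S=\vartheta(\hbar D)\Pi_0\Op(S)\Pi_0\vartheta(\hbar D).
$$
The operator $\Cal S$ is self-adjoint and $\zeta$ is real, so
\begin{equation}\label{3.comm}
\big((\tfrac i\hbar[P,\Cal S]+\Cal SQ+Q^*\Cal S)v,v\big)=2\Im(\Cal S(\Cal T-\zeta)v,v)\to0 .
\end{equation}
Since $\Pi_0v=v$ and $\Cal S=\Pi_0\Cal S\Pi_0$, we may omit the projectors $\Pi_0$ from $P$ in \eqref{3.comm}. Then $P$ becomes a scalar operator, and $\frac i\hbar[P,\Cal S]$ has the principal symbol
$$
\{H,S\}=\partial_\xi H\cdot\partial_xS-\partial_xH\cdot\partial_\xi S.
$$
Thus \eqref{3.comm} gives
\begin{equation}\label{3.zero}
\int\operatorname{tr}\big((\{H,S\}+SQ_0+Q_0^*S)\,d\mu\big)=0.
\end{equation}

The Hamiltonian flow of $j$ rotates $x$ and $\xi$ about the $z$-axis, and $S$ is equivariant under these rotations. Hence, on $Z$,
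$$
\{H,S\}=m^{-1}\omega\{j,S\}=m^{-1}\omega(\mathsf RS-S\mathsf R).
$$
By Lemma \ref{L.geom}, the quadratic form of the matrix in \eqref{3.zero} on a vector $y=y_1e_r+y_2\tau\in\xi^\perp$ equals
$$
-\frac2m\Re\big(S(U'+\omega\mathsf R)y\cdot\bar y\big)=\frac2m\big(a_1|y_1|^2+a_2|y_2|^2\big).
$$
It is positive definite, which contradicts \eqref{3.zero}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P.main}]
Fix $\delta$ as in Lemma \ref{L.gap}. The constants below do not depend on $\kappa$, $\hbar$ or $\eb$. The domain enters only through Lemma \ref{L.comp} and \eqref{1.res}, which gives the uniformity for balls.

Let $\Cal X\subset\Cal K_\delta$ be the spectral subspace of $P$ for the interval $(E-4\delta,\infty)$, and let $\Cal Y=\Cal K_\delta\ominus\Cal X$. Put $N=\dim\Cal X$, and let $N_1$ be the number of eigenvalues of $P|_{\Cal X}$ greater than $E-\delta$.

\emph{Step 1.} We claim that
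\begin{equation}\label{3.N}
N\le C\hbar^{-3},\qquad N_1\ge c\hbar^{-3},\qquad\|\Cal D^{1/2}\Pi v\|^2\le C\kappa\|v\|^2\quad(v\in\Cal X).
\end{equation}
Choose an integer $k$ with $k(2s-1)\ge2$. Then $P^k$ has order $-2$ and its symbol decays rapidly in $x$. Hence
$$
\|P^k\|^2_{HS}\le C\hbar^{-3},\qquad\|\langle\hbar D\rangle P^k\|\le C,
$$
where $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm. Since $P\ge E/2$ on $\Cal X$, the first bound gives the estimate for $N$. The second gives $\|v\|_{H^{1-s}}\le C\hbar^{s-1}\|v\|$ on $\Cal X$. The last inequality in \eqref{3.N} now follows from $\Cal D\le\kappa(\hbar^2A)^{1-s}$ and \eqref{1.res}.

To estimate $N_1$, take a bump function $b(x,\xi)$ of fixed shape centred at a point of $Z$. Choose it so narrow that $|H-E|\le\delta/4$, $|j+1|\le\delta/4$ and $\vartheta=1$ on its support. The operator $Y=\vartheta(\hbar D)\Pi_0\Op(b)$ satisfies $\|Y\|\le C$ and $\|Y\|_{HS}^2\ge c\hbar^{-3}$. By the symbolic calculus,
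$$
\|(P-E)Y\|^2_{HS}+\|(\hbar J+1)Y\|_{HS}^2\le\big(\tfrac18\delta^2+o(1)\big)\|Y\|^2_{HS}.
$$
Let $\Cal P$ be the joint spectral projector of the commuting operators $P$ and $J$ for the set $\{|P-E|<\delta,\ |\hbar J+1|\le\delta\}$. Chebyshev's inequality gives $\|\Cal PY\|_{HS}^2\ge\frac12\|Y\|_{HS}^2$. Therefore
$$
N_1\ge\|\Cal PY\|^2_{HS}/\|Y\|^2\ge c\hbar^{-3}.
$$

\emph{Step 2.} Let $\Cal T_{\Cal X}$ be the compression of $\Cal T$ to $\Cal X$. We claim that, for small $\hbar$ and real $\zeta\ge(E-2\delta)/\hbar$,
\begin{equation}\label{3.TX}
\det(\zeta-\Cal T_{\Cal X})\in\R,\qquad\|(\zeta-\Cal T_{\Cal X})^{-1}\|\le2K_0 .
\end{equation}
Let $O=\operatorname{diag}(1,-1,-1)$. The parity of $p$ gives $OU(Ox)=-U(x)$. So the antiunitary involution $v\mapsto O\overline{v(Ox)}$ commutes with $P$, $iQ$ and $J$. It therefore preserves $\Cal X$, and $\Cal T_{\Cal X}$ is real in a suitable basis.

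Given $v\in\Cal X$, let $y\in\Cal Y$ be the result of applying $(\zeta-\hbar^{-1}P)^{-1}$ to the $\Cal Y$-component of $iQv$. Then $\|y\|\le C\hbar\|v\|$ and
$$
(\zeta-\Cal T)(v+y)=(\zeta-\Cal T_{\Cal X})v-iQy.
$$
The resolvent bound in \eqref{3.TX} follows from Lemma \ref{L.gap}. We fix a constant $K\ge\max\{1,2K_0,2\|Q\|\}$.

\emph{Step 3.} Extend $\Cal L$ and $\Cal D$ by zero to the orthogonal complement of $\Cal H$. By Lemma \ref{L.comp}, on $\Cal K_\delta$ we have
$$
i\Cal L=\hbar^{-1}P+iQ-i\Cal D+O(\hbar),
$$
where the remainder is a bounded operator. By \eqref{3.N}, $\Cal X$ lies in the form domain of $\Cal D$. For $y\in\Cal Y$ in this domain, put
$$
[y]^2=\hbar^{-1}\|y\|^2+\|\Cal D^{1/2}y\|^2.
$$
Let $\Re\zeta>(E-3\delta)/\hbar$ and $\Im\zeta>-K$. Since $P\le E-4\delta$ on $\Cal Y$, for small $\hbar$ we have, in the sense of forms,
$$
(\Re+\Im)\big((\zeta-i\Cal L)y,y\big)\ge(\delta\hbar^{-1}-C)\|y\|^2+\|\Cal D^{1/2}y\|^2\ge c[y]^2 .
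$$
For $v\in\Cal X$, the operator $P$ does not contribute to the off-diagonal terms. So \eqref{3.N} gives
$$
|(\Cal Lv,y)|+|(\Cal Ly,v)|\le C(\sqrt\hbar+\sqrt\kappa)\|v\|[y].
$$

By the Lax--Milgram lemma, the $\Cal Y$-block of $\zeta-i\Cal L$ is invertible, and its inverse is holomorphic in $\zeta$. The corresponding Schur complement on $\Cal X$ has the form
$$
\zeta-\Cal T_{\Cal X}-\Cal E(\zeta),\qquad\|\Cal E(\zeta)\|\le C(\kappa+\hbar),
$$
with $\Cal E$ holomorphic. The block triangular factorization shows that the zeros of its determinant are eigenvalues of $i\Cal L$, with the same multiplicities.

\emph{Step 4.} Apply Lemma \ref{L.count} to the compressions of $\hbar^{-1}P$ and $Q$ to $\Cal X$, with
$$
b=(E-2\delta)/\hbar,\qquad W=\delta/\hbar,\qquad\eta=C(\kappa+\hbar).
$$
Its hypotheses hold for small $\kappa$ and $\hbar$ by Steps 2 and 3. By \eqref{3.N}, the operator $i\Cal L$ has at least
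$$
\big(c-C\kappa-C\hbar\log(1/\hbar)\big)\hbar^{-3}
$$
eigenvalues with $\Im\zeta>1/(2K)$. They correspond to eigenvalues $-i\zeta$ of $\Cal L$ with real part greater than $1/(2K)$. It remains to fix $\kappa$, and then $\hbar_0$, sufficiently small.
\end{proof}

\section{The case of small $G_1$}\label{s4}

We now shrink the vortex. It then produces so much volume expansion that many slowly decaying Stokes modes are needed to compensate for it. Below, $\sim$ means that the ratio lies between two positive constants depending only on $s$.

\begin{proof}[Proof of Theorem \ref{Th.lyap}]
Let $\Omega=\{|x|<3\}$, and let $U$ and $\kappa$ be as in Section \ref{s3}. Put
$$
\Gamma=(\kappa\alpha)^{-1},\qquad u_*(x)=\Gamma\ell\,U(x/\ell),\qquad h=-\Delta u_* .
$$
Then $\|h\|_{V^{-1}}=\|\Nx u_*\|=\Gamma\ell^{3/2}\|\Nx U\|$. Prescribing $G_*$ thus determines
$$
\ell\sim(G_1G_*)^{2/3},\qquad\hbar:=\sqrt\alpha/\ell\sim(G_1G_*^4)^{-1/6}.
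$$
Both numbers are as small as we wish if the constant $C$ in the theorem is large.

The change of variables $x=\ell x'$, $t=\ell^2t'$ leads to the setting \eqref{3.par} in $\ell^{-1}\Omega$, with this $\hbar$ and with $\eb=1$. By Proposition \ref{P.main}, $L_{u_*}$ has at least $c\hbar^{-3}$ eigenvalues with real part at least $c\Gamma$ in the sectors $J<0$. Their real parts add up to at least
$$
\Sigma:=c^2\hbar^{-3}\Gamma\sim\ell^3\alpha^{-5/2}\sim G_1^{-1/2}G_*^2 .
$$
Let $n=\lfloor c_1\Sigma^{1/5}\rfloor$ with a small constant $c_1$. Then $n\sim\ell^{-2/5}\hbar^{-1}$ is large, and
\begin{equation}\label{4.par}
\alpha n^2\sim\ell^{6/5},\qquad\Gamma\sim\ell^{-6/5}n^2 .
\end{equation}
We shall find $n^3$ eigenvalues with real part at least $-2C_1n^2$ in the sectors $n\le J\le2n$, where $C_1$ is an absolute constant. This suffices: if $2C_1c_1^5\le1$, the real parts of the two families have a nonnegative sum, and $n^3\sim G_1^{-3/10}G_*^{6/5}$.

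From now on we work in these sectors. For each integer $k\in[n,2n]$ take $n^2$ fields $v=\curl(\psi(r,z)e^{ik\varphi}e_z)$. Here the functions $\psi$ are bumps of width $c/n$ with disjoint supports in a fixed meridional square away from the axis. These fields are orthogonal in $\Cal H$ and in $V^1$, and $\|\Nx v\|^2\le C_1n^2\|v\|^2$. Hence $A$ has at least $n^3$ eigenvalues not exceeding $\Lambda:=C_1n^2$.

Let $\Cal X$ be the span of the eigenfunctions of $A$ with $\lambda\le16\Lambda$, and let $\Cal Y$ be its orthogonal complement. By \eqref{1.LY}, $\dim\Cal X\le Cn^3$. By \eqref{4.par}, $16\alpha\Lambda\le1$. Write
$$
M^{1/2}L_{u_*}M^{-1/2}=-\Cal D_1-\Cal B,\qquad\Cal D_1=AM^{-1},
$$
and let $\Cal B_{\Cal Y}$ be the compression of $\Cal B$ to $\Cal Y$. We have $\Cal D_1\ge8\Lambda$ on $\Cal Y$. Moreover, \eqref{3.Hardy} and \eqref{4.par} give
$$
\int|\Nx u_*||v|^2dx\le C\Gamma\ell^2n^{-2}\|\Nx v\|^2\le\tfrac12\|\Nx v\|^2 .
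$$
Therefore $\Re(\Cal D_1+\Cal B_{\Cal Y})\ge\frac12\Cal D_1\ge4\Lambda$ on $\Cal Y$.

Let $w\in\Cal X$ be a normalized eigenfunction of $A$ with eigenvalue $\lambda$. Put $w_1=-\lambda^{-1}\Delta w$ and $w_2=w-w_1$. By elliptic regularity, $\|w_1\|+\|w_2\|\le C$. The fields $e^{t\sqrt\lambda}w_1(x)$ and $w_2(x)$ are harmonic in the unit ball of $\R^4$, and their $L^2$-norms there are at most $e^{Cn}$. They lie in the sectors $J\ge n$, so they vanish to order at least $n-1$ at the origin. Hence
$$
|w|+|\Nx w|\le(C\ell)^{n-2}\quad\text{for }|x|\le2\ell.
$$
Since $u_*$ is supported in this ball, we obtain
\begin{equation}\label{4.small}
\|\Cal B-\Cal B_{\Cal Y}\|\le C\Gamma n^{3/2}(C\ell)^{n-2}=o(1/n).
\end{equation}

Choose $\mu\in[\Lambda,2\Lambda]$ at distance at least $c/n$ from the spectrum of $\Cal D_1|_{\Cal X}$. On the line $\Re\zeta=-\mu$, the resolvent of $-\Cal D_1-\Cal B_{\Cal Y}$ has norm at most $Cn$. By \eqref{4.small}, this line stays free of spectrum when $\Cal B_{\Cal Y}$ is linearly deformed to $\Cal B$. So the rank of the Riesz projector for the half-plane $\Re\zeta>-\mu$ does not change. Initially this rank is at least $n^3$, and the theorem follows.
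\end{proof}

\appendix
\section{Two auxiliary estimates}

We begin with the Lieb--Thirring inequality used in Section \ref{s2}. It is obtained by Rumin's argument \cite{Rum,Fr}.

\begin{lemma}\label{L.LT}
Let $\{\theta_k\}_{k=1}^N\subset V^1$ satisfy $(M\theta_i,\theta_k)=\delta_{ik}$. Put $\rho=\sum_k|\theta_k|^2$ and $R=\sum_k\|\Nx\theta_k\|^2$. Then, for $\sigma\in[\frac12,s]$ and $a=\frac32-\sigma$,
$$
\|\rho\|_{L^{1+1/a}}^{1+a}\le\frac3{\pi^2a}\,\alpha^{-\sigma}R^a .
$$
\end{lemma}

\begin{proof}
Since $(\alpha A)^\sigma\le M$, inequality \eqref{1.ext} gives $\alpha^\sigma\|\theta\|^2_{\dot H^\sigma}\le(M\theta,\theta)$. Let $\theta^{<t}$ be the part of $\theta$ with Fourier support in $\{|\xi|^2<t\}$. We apply Bessel's inequality to the three components of the functional $\theta\mapsto\theta^{<t}(x)$. Using $\hat\theta=\Pi_\xi\hat\theta$, we get
$$
\sum_k|\theta_k^{<t}(x)|^2\le\frac{\alpha^{-\sigma}}{(2\pi)^3}\int_{|\xi|^2<t}\frac{\operatorname{tr}\Pi_\xi}{|\xi|^{2\sigma}}\,d\xi=bt^a,
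\qquad b=\frac{\alpha^{-\sigma}}{2\pi^2a}.
$$
By Plancherel's theorem and the triangle inequality,
\begin{align*}
R&=\int_{\R^3}\int_0^\infty\sum_k|\theta_k-\theta_k^{<t}|^2dt\,dx
\ge\int_{\R^3}\int_0^\infty\big(\sqrt\rho-\sqrt{bt^a}\big)_+^2dt\,dx\\
&=\frac{b^{-1/a}}{(1+1/a)(1+2/a)}\int\rho^{1+1/a}dx .
\end{align*}
Raise this to the power $a$. Since $a\le1$, we have $(1+1/a)^a\le2$ and $(1+2/a)^a\le3$, and the lemma follows.
\end{proof}

The second estimate is a counting lemma in the spirit of \cite{MM}.

\begin{lemma}\label{L.count}
Let $K\ge1$, $W\ge4K$ and $b\in\R$. Let $P=P^*$ and $Q$ be $N\times N$ matrices with $\|Q\|\le K/2$. Assume that
$$
\det(x-P-iQ)\in\R,\qquad\|(x-P-iQ)^{-1}\|\le K\qquad\text{for all real }x\ge b.
$$
Let $\Cal E(\zeta)$ be holomorphic in $\{\Re\zeta>b-W,\ \Im\zeta>-K\}$, with $\|\Cal E(\zeta)\|\le\eta\le1/(4K)$. Then the function
$$
\Phi(\zeta)=\det(\zeta-P-iQ-\Cal E(\zeta))
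$$
has at least
$$
\tfrac14N_1-C\big(N\eta+NW^{-1}\log W+1\big)
$$
zeros in $\{\Re\zeta>b,\ \Im\zeta>1/(2K)\}$. Here $N_1$ is the number of eigenvalues of $P$ greater than $b+W$, and $C$ depends only on $K$.
\end{lemma}

\begin{proof}
By the Neumann series, $\Phi$ has no zeros with $\Re\zeta\ge b$ and $0\le\Im\zeta\le1/(2K)$, and none with $|\zeta|$ large. Let $\mu_k$ be the eigenvalues of $P$. By averaging, we can choose $x_0\in(b,b+W)$ such that $\Phi\ne0$ on the half-line $x_0+i\R_+$ and
$$
\Sigma:=\sum_k(1+|x_0-\mu_k|)^{-1}\le CNW^{-1}\log W .
$$
We apply the argument principle in the quadrant $\{\Re\zeta>x_0,\ \Im\zeta>0\}$.

On the real half-line,
$$
\Phi(x)=\det(x-P-iQ)\det\big(1-(x-P-iQ)^{-1}\Cal E(x)\big).
$$
The first factor is real and does not vanish. The second has a continuous argument bounded by $CN\eta$. So this side contributes $O(N\eta)$. The arc at infinity contributes $\pi N/2$.

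On the vertical side write $\Phi=\det(\zeta+iK-P)\,F$, where
$$
F=\det(1-Y),\qquad Y(\zeta)=(\zeta+iK-P)^{-1}\big(iQ+\Cal E(\zeta)+iK\big).
$$
The first factor and the arc together contribute
$$
\sum_k\arg(x_0-\mu_k+iK)\ge\frac\pi2N_1 ,
$$
since all these arguments lie in $(0,\pi)$ and exceed $\frac\pi2$ when $\mu_k>x_0$.

It remains to bound the increment of $\arg F$. Put $\zeta_0=x_0+3iK$. The trace norm of $Y$ is at most $C\Sigma$ on the vertical side and in the disc $|\zeta-\zeta_0|\le\frac72K$. Thus $|F|\le e^{C\Sigma}$ in this disc. On $\zeta_0+i\R_+$ we have $\|Y\|\le\frac12$, so $|\log F|\le C\Sigma$ there. On the remaining segment $[x_0,\zeta_0]$, let
$$
F_1(t)=F(\zeta_0-it)/F(\zeta_0),\qquad F_2(t)=\tfrac12\big(F_1(t)+\overline{F_1(\bar t)}\big).
$$
Then $F_2(0)=1$ and $|F_2|\le e^{C\Sigma}$ for $|t|\le\frac72K$. By Jensen's formula, $F_2=\Re F_1$ has at most $C\Sigma$ zeros on $[0,3K]$. Between two consecutive zeros, $\arg F_1$ changes by at most $\pi$. So the total increment of $\arg F$ is $O(\Sigma+1)$. Adding the contributions and dividing by $2\pi$ completes the proof.
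\end{proof}

\end{document}
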